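\documentclass[pra,amsfonts,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}
\title{Polynomial-time realization of antiferromagnetic states\\ in a trapped, strongly interacting Bose mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove, within the effective spin chain description, that the antiferromagnetic ground state of $N$ strongly interacting two-component bosons in a harmonic trap can be prepared from a ferromagnet in a time polynomial in $N$, for every population imbalance. The key step is a lower bound on the spin gap at zero field. For interspecies coupling $g$ and $n$ minority atoms, the gap is at least $3/(2gn\sqrt N)$ in trap units. A ramp of the intraspecies repulsion, assisted by a Rabi coupling that is switched off at the end, then reaches a squared fidelity of at least $1-\epsilon^2$ in a time $560\,gnN^{7/2}/\epsilon$. For balanced mixtures the factor $n$ drops out of both results. Polynomial bounds also hold in other uniformly convex traps.
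\end{abstract}
\maketitle

\section{Introduction}

Ultracold atoms can now be confined to one dimension and made almost impenetrable \cite{paredes,kinoshita}, and small samples can be loaded with a definite particle number \cite{serwane}. These tools have brought quantum magnetism within reach of experiment. Antiferromagnetic (AFM) chains have been observed with a few fermions in a single trap \cite{murmann}, and have been prepared adiabatically with bosons in an optical lattice \cite{sun}.

On the theoretical side, a strongly repulsive trapped mixture behaves as a spin chain whose exchange coefficients are fixed by the trap \cite{deuretz,volosniev,massignan}. Barfknecht, Foerster and Zinner \cite{bfz} showed numerically, for four and five bosons, that a slow increase of the intraspecies repulsion turns ferromagnetic (FM) profiles into AFM ones. They proposed larger ensembles as a next step. Other adiabatic routes to magnetic order have been examined numerically in lattices \cite{sorensen,lubasch,venegas}, and the gap of the trapped fermionic chain has been computed for up to 16 atoms \cite{deuretz}.

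Rigorous results for arbitrary size appeared recently. Rayudu and Takahashi \cite{rt} and Bravyi, Gosset, Liu and Wong \cite{bglw} proved that a suitable field opens a proportional gap in a large class of Heisenberg models (see also Ref.~\cite{wei}). One can therefore prepare a state whose \emph{energy} is close to that of the AFM ground state in polynomial time. These bounds vanish with the field, however, and do not control the overlap with the ground state itself. For this one needs the gap at zero field, which is sensitive to the exchange profile. A dimerized chain that ends in weak bonds, for instance, has edge spins with an exponentially small splitting \cite{hida}. We are not aware of an earlier polynomial lower bound for the trapped AFM chain.

Here we prove such a bound for all particle numbers and imbalances. We show that a convex trap produces a concave exchange profile, and that the curvature of this profile bounds the gap from below. It also bounds the energy that protects the populations of the two species. As a result, the FM to AFM passage can be completed with any prescribed fidelity in polynomial time. Our protocol adds one control to that of Ref.~\cite{bfz}, namely a spatially uniform Rabi coupling.

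The material is arranged as follows. Section~\ref{model} introduces the spin chain, obtains the curvature of its coefficients and establishes two properties of its AFM ground state. Section~\ref{gap} contains the gap bounds, first for imbalanced and then for balanced systems. In Section~\ref{dyn} we describe the protocol and bound its duration. Section~\ref{conc} summarizes the results and their limitations.

\section{Hamiltonian and effective spin chain}\label{model}

We take $N\geq2$ bosons of equal mass, with internal states $\up$ and $\dn$, in a common potential $V(x)$. Unlike atoms have a contact repulsion of strength $g$, and like atoms one of strength $\kappa g$. We set $\hbar$ and the mass to one, and the harmonic trap is $V=x^2/2$.

Let $\Phi_0$ be the ground state of $N$ spinless fermions, with energy $E_0$, normalized in the sector $D=\{x_1<\dots<x_N\}$. At strong coupling the low-lying states are $|\Phi_0|$ times an amplitude for the ordered spins. To first order in $1/g$, and omitting $E_0$, these amplitudes are governed by \cite{volosniev,massignan}
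\begin{equation}\label{chain}
H_\kappa=-\sum_{b=1}^{N-1}J_b\Big[e_b+\frac1\kappa\big(1+\sigma^z_b\sigma^z_{b+1}\big)\Big],\qquad J_b=\frac{\alpha_b}{g}.
\end{equation}
Here $e_b$ is the operator $\big(\ket{\up\dn}+\ket{\dn\up}\big)\big(\langle\up\dn|+\langle\dn\up|\big)$ on sites $b$ and $b+1$. The geometric coefficients are
\begin{equation}\label{alpha}
\alpha_b=\int_{x_1<\dots<x_b=x_{b+1}<\dots<x_N}\Big|\frac{\partial\Phi_0}{\partial x_b}\Big|^2\prod_{j\neq b+1}dx_j .
\end{equation}
All our results concern the model (\ref{chain}). Up to a constant it reads
\begin{equation}\label{xxz}
H_\kappa=-\frac12\sum_bJ_b\big(\sigma^x_b\sigma^x_{b+1}+\sigma^y_b\sigma^y_{b+1}+\Delta\,\sigma^z_b\sigma^z_{b+1}\big),\qquad\Delta=\frac2\kappa-1 ,
\end{equation}
so $\kappa=1$ is the Heisenberg ferromagnet. The form used in Ref.~\cite{bfz} follows by conjugating with $U=\prod_{i\ \rm even}\sigma^z_i$, which does not affect the spin densities. For $\kappa=\infty$ we obtain the Heisenberg antiferromagnet
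\begin{equation}\label{afm}
UH_\infty U=\sum_bJ_b\,(P_{b,b+1}-1),
\end{equation}
where $P_{ij}$ exchanges two spins.

\subsection{Geometric coefficients in a convex trap}

We assume that $V\geq0$ is smooth, that $V$ and $V'$ grow at most polynomially, and that $V''\geq w^2$ for some $w>0$. Then $\Phi_0$ and its gradient decay exponentially. In this subsection, brackets denote averages with weight $\Phi_0^2$ in $D$.

The coefficient $\alpha_b$ is the pressure that one atom exerts on the next, as the following Rellich-type identity \cite{rellich} shows. Let $\mathbf a$ be the vector whose first $b$ components are $1$ and whose other components are $0$. We multiply the Schr\"odinger equation by $\mathbf a\cdot\nabla\Phi_0$ and integrate over $D$. On the boundary $\Phi_0$ vanishes, so its gradient is parallel to the outer normal $\boldsymbol\nu$. Integration by parts gives
\begin{equation}
\int_{\partial D}(\mathbf a\cdot\boldsymbol\nu)\,|\nabla\Phi_0|^2\,dS=-2\sum_{j\leq b}\av{V'(x_j)} .
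\end{equation}
Only the face $x_b=x_{b+1}$ contributes. There $\mathbf a\cdot\boldsymbol\nu=1/\sqrt2$, $dS=\sqrt2\prod_{j\neq b+1}dx_j$ and $|\nabla\Phi_0|^2=2|\partial\Phi_0/\partial x_b|^2$. Hence
\begin{equation}\label{force}
\alpha_b=-\sum_{j\leq b}\av{V'(x_j)} .
\end{equation}
This also holds for $b=0$ and $b=N$ if we set $\alpha_0=\alpha_N=0$, since no face contributes in those cases. With $J_0=J_N=0$ and $r_b=x_{b+1}-x_b$, the curvature of the exchange profile is therefore
\begin{equation}\label{curv}
\eta_b\equiv2J_b-J_{b-1}-J_{b+1}=\frac1g\av{V'(x_{b+1})-V'(x_b)}\geq\frac{w^2}{g}\av{r_b}.
\end{equation}

It remains to bound the mean spacing. In the harmonic trap $\sum_j\av{x_j}=0$ and $\sum_j\av{x_j^2}=N^2/2$. Equation (\ref{force}) and the Cauchy--Schwarz inequality then give
\begin{equation}\label{amax}
\alpha_b\leq\frac12\sum_j\av{|x_j|}\leq\frac{N^{3/2}}{\sqrt8}.
\end{equation}
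Now write $x_b=R-r/2$ and $x_{b+1}=R+r/2$. Since $\Phi_0\propto\prod_{i<j}(x_j-x_i)\prod_je^{-x_j^2/2}$, the ratio $\Phi_0^2/r^2$ depends on $r$ only through the factor
\[
e^{-r^2/2}\prod_{k\neq b,b+1}\big[(x_k-R)^2-r^2/4\big]^2 .
\]
Inside $D$ this factor decreases with $r$, and so does the allowed region for the other variables. At $r=0$ the ratio becomes the integrand of Eq.~(\ref{alpha}). The probability density of $r_b$ is thus at most $\alpha_br^2$. With $r_0=(3/\alpha_b)^{1/3}$, which exceeds $2/\sqrt N$ by Eq.~(\ref{amax}), we find $\av{r_b}\geq\int_0^{r_0}(1-\alpha_br^3/3)\,dr=3r_0/4$. Consequently
\begin{equation}\label{harm}
\eta_b\geq\frac{3}{2g\sqrt N}\qquad\text{(harmonic trap)}.
\end{equation}

For a general trap, Hardy's inequality in the variable $r$ gives $\av{r_b^{-2}}\leq4\int_D|\partial_r\Phi_0|^2\leq2\int_D|\nabla\Phi_0|^2\leq4E_0$. By Jensen's inequality,
\begin{equation}\label{general}
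\eta_b\geq\frac{w^2}{2g\sqrt{E_0}} .
\end{equation}
A trial state confined to a unit interval shows that $E_0=O(N^3)$ for a fixed trap, so this bound is also polynomial.

\subsection{Ground state for infinite intraspecies repulsion}\label{ground}

We now study $H_\infty=-\sum_bJ_be_b$ in the sector with $n$ spins down. Its off-diagonal elements are nonpositive and connect all configurations. By the Perron--Frobenius theorem, the ground state $\psi=\psi_n$ is unique and has strictly positive amplitudes. We call its energy $E(n)$, and we call $\gamma_n$ the gap above it within the sector. By spin reversal it suffices to prepare the states with $1\leq n\leq N/2$.

The first property we need is the standard valence bond expansion \cite{an,nss}. A valence bond state $\ket v$ consists of $n$ noncrossing arcs $(i,j)$ with $i<j$, each in the state $\ket{\up\dn}+\ket{\dn\up}$. The remaining sites are free: they have spin up and lie under no arc. All amplitudes of $\ket v$ are $0$ or $1$. Since each arc joins sites of opposite parity, $U$ turns the arcs into singlets.

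The operator $e_b$ gives $2\ket v$ if $(b,b+1)$ is an arc, and zero if both sites are free. Otherwise it produces a valence bond state in which $(b,b+1)$ is an arc and the former partners are joined, or the single former partner is freed. Thus $e^{-tH_\infty}$ preserves the closed cone generated by the states $\ket v$. Applying it to one of them, normalizing and letting $t\to\infty$, we obtain
\begin{equation}\label{vb}
\ket\psi=\sum_vc_v\ket v,\qquad c_v\geq0 .
\end{equation}
In particular, $U\psi$ has total spin $N/2-n$.

The second property is monotonicity. We describe a configuration by its heights $h_b=\sum_{i\leq b}\sigma^z_i$, with $h_0=0$ and $h_N=N-2n$, and we order configurations pointwise. A \emph{step} replaces $\dn\up$ by $\up\dn$ on one bond $b$. It raises $h_b$ by $2$ and changes no other height. Comparable configurations are joined by a sequence of steps, so a function is increasing exactly when its increment on every step is nonnegative. We claim that
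\begin{equation}\label{fkg}
\psi(h\vee h')\,\psi(h\wedge h')\geq\psi(h)\,\psi(h'),
\end{equation}
where $\vee$ and $\wedge$ are the pointwise maximum and minimum.

This is the known lattice condition for six-vertex heights \cite{gp,ryan}, and we recall its short proof. For $u>0$, the matrix element of $1+ue_b$ that takes $h_b$ to $\tilde h_b$ is
\[
(1+u)^{1-(h_{b+1}-h_{b-1})^2/4}\Big(\frac u{1+u}\Big)^{(h_b-\tilde h_b)^2/4},
\]
multiplied by the constraints that neighboring heights differ by one. Apart from a constant, each factor has the form $e^{-\beta(y-y')^2}$ with $\beta\geq0$, or is the indicator of $|y-y'|\leq1$. Each therefore obeys the lattice condition. This condition is preserved by products and by summation over a variable \cite{kr}, and also by limits. Starting from the uniform superposition, the Trotter formula for $e^{-tH_\infty}$ and the limit $t\to\infty$ yield Eq.~(\ref{fkg}).

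The excitation energies in the sector are the eigenvalues of $-L$, where
\begin{equation}\label{gen}
(Lf)(h)=-\frac{[(H_\infty-E(n))\psi f](h)}{\psi(h)}=\sum_bJ_b\frac{\psi(h^b)}{\psi(h)}\big[f(h^b)-f(h)\big].
\end{equation}
The sum runs over the antiparallel bonds, and $h^b$ is the configuration with the spins of bond $b$ exchanged. The operator $L$ generates a Markov process that is reversible with respect to $\psi^2$.

Let $h\leq h'$ and $h_b=h'_b$. If $h$ can be raised at $b$, then so can $h'$. Equation (\ref{fkg}), applied to $h^b$ and $h'$, shows that the rate for $h'$ is at least that for $h$. In the same way, $h$ is lowered at $b$ at least as fast as $h'$. We can therefore run two copies of the process that stay ordered. Where their heights agree, they make equal jumps together at the smaller of the two rates, and the excess rate moves one copy away from the other. Elsewhere they jump independently, and a single jump cannot reverse the order. We conclude that
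\begin{equation}\label{mono}
f\ \text{increasing}\quad\Longrightarrow\quad e^{tL}f\ \text{increasing for all}\ t\geq0 .
\end{equation}

\section{Spin Gap of the Antiferromagnetic State}\label{gap}

We can now state the central result.

\begin{theorem}\label{thmgap}
Let $J_1,\dots,J_{N-1}>0$, set $J_0=J_N=0$, and suppose that $2J_b-J_{b-1}-J_{b+1}\geq\eta>0$ for $1\leq b\leq N-1$. Then, for $1\leq n\leq N/2$,
\begin{equation}\label{main}
E(n-1)+E(n+1)-2E(n)\;\geq\;\gamma_n\;\geq\;\gamma_*\equiv
\begin{cases}\eta/n,&n<N/2,\\ \eta,&n=N/2.\end{cases}
\end{equation}
In the harmonic trap one may take $\eta=3/(2g\sqrt N)$.
\end{theorem}

The last sentence is Eq.~(\ref{harm}). The next three subsections prove the inequalities.

\subsection{Imbalanced System}

We define $d_{ij}=(\sigma^z_i-\sigma^z_j)/2$ and
\begin{equation}
y_{ij}=P_{ij}d_{ij}=\sigma^-_i\sigma^+_j-\sigma^+_i\sigma^-_j,\qquad Y=U\Big(\sum_{i<j}y_{ij}\Big)U .
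\end{equation}
The sum is the bilocal Yangian generator, which is known to commute with the uniform Heisenberg chain up to boundary terms \cite{bernard,loebbert}. For concave couplings, its failure to commute has a definite sign that we can exploit.

Conjugation by $P_{b,b+1}$ permutes the terms of the sum, except that it reverses the sign of $y_{b,b+1}$. Hence $[P_{b,b+1},\sum_{i<j}y_{ij}]=2d_{b,b+1}$. Using Eq.~(\ref{afm}) and summing by parts, we find
\begin{equation}\label{comm}
[H_\infty,Y]=F\equiv\sum_{b=1}^{N-1}J_b(\sigma^z_b-\sigma^z_{b+1})=\sum_{b=1}^{N-1}\eta_bh_b-J_{N-1}h_N .
\end{equation}
Since $h_N$ is fixed, $F$ increases by at least $2\eta$ on every step.

The action of $Y$ on valence bond states is simple. We work with the singlet product $U\ket v$ and consider two distinct objects, each an arc or a free site. If both are free, the term that couples them annihilates $\ket{\up\up}$. Otherwise one of them is an arc $(k,l)$ that does not enclose the other. A site $i$ of the other object then contributes $\pm(y_{ik}+y_{il})$. This operator is linear in $\sigma^\pm_k+\sigma^\pm_l$, so it annihilates the singlet. Only the terms within one arc survive, and on a singlet $y_{ij}$ acts as $d_{ij}$. Therefore
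\begin{equation}\label{Yv}
Y\ket v=\sum_{(i,j)\in v}d_{ij}\ket v .
\end{equation}

Now let $G(h)=(Y\psi)(h)/\psi(h)$. Equation (\ref{comm}) gives $-LG=F$. In Eq.~(\ref{Yv}) each of the $n$ operators $d_{ij}$ takes the values $\pm1$, and in Eq.~(\ref{vb}) all amplitudes are nonnegative. Thus
\begin{equation}\label{poisson}
-LG=F,\qquad|G(h)|\leq n\quad\text{for all }h .
\end{equation}
In particular $F$ has zero mean with respect to $\psi^2$, and $\int_0^\infty e^{tL}F\,dt$ equals $G$ up to a constant.

We have found a bounded solution of a Poisson equation whose source is strictly increasing. This bounds the gap, much as in known arguments for birth--death chains and monotone height dynamics \cite{chen,wilson}. Let $f$ be a real eigenfunction with $-Lf=\gamma_nf$. It is not constant, so we can scale it to make its largest absolute increment on a step equal to $2\eta$. Both $F+f$ and $F-f$ are then increasing. By Eq.~(\ref{mono}), so are
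\begin{equation}
\int_0^\infty e^{tL}(F\pm f)\,dt=G\pm\frac f{\gamma_n}+\text{const}.
\end{equation}
On the step where $f$ has its largest absolute increment, $G$ must therefore increase by at least $2\eta/\gamma_n$. By Eq.~(\ref{poisson}) it increases by at most $2n$. This proves $\gamma_n\geq\eta/n$.

As an illustration, the coefficients $\alpha_1=\alpha_4=2.16612$ and $\alpha_2=\alpha_3=3.17738$ quoted in Ref.~\cite{bfz} for $N=5$ allow $\eta=1.01/g$. The gap is thus at least $1.01/g$ for $N_\up=4$, $N_\dn=1$, and at least $0.50/g$ for $N_\up=3$, $N_\dn=2$.

\subsection{Balanced System}

For $N=2n$ the factor $n$ can be removed. Let $\Pi$ project onto the eigenspace of $-L$ with eigenvalue $\gamma_n$, and keep $f$ as above. The functions
\[
\Pi F\pm f=\lim_{t\to\infty}e^{\gamma_nt}e^{tL}(F\pm f)
\]
are both increasing. Hence $\Pi F$ is increasing, and it is nonzero because $f$ is not constant. The state $\phi=\psi\,\Pi F$ is the component of $F\psi$ with energy $E(n)+\gamma_n$.

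By Eq.~(\ref{fkg}), the measure $\psi^2$ obeys the Fortuin--Kasteleyn--Ginibre inequality \cite{fkg}, which says that increasing functions have nonnegative covariance. Since $\Pi F$ has zero mean,
\begin{equation}
u_b\equiv\langle\phi|h_b|\psi\rangle\geq0,\qquad u_0=u_N=0 .
\end{equation}
The matrix element of Eq.~(\ref{comm}) then gives
\begin{equation}\label{sumrule}
\gamma_n\langle\phi|Y|\psi\rangle=\langle\phi|F|\psi\rangle=\sum_b\eta_bu_b\geq\eta\sum_bu_b .
\end{equation}
The sum $\sum_bu_b$ is positive, because $\langle\phi|F|\psi\rangle=\|\phi\|^2>0$.

Next we bound the left-hand side. Since $U\psi$ is a singlet and $F$ is linear in the $\sigma^z_i$, the state $U\phi$ belongs to a triplet. The ground state $U\psi_{n-1}$ of the neighboring sector also has spin one. Its $S^z=0$ partner is orthogonal to $U\psi$, so $E(n-1)\geq E(n)+\gamma_n$. The $S^z=1$ partner of $U\phi$ must therefore be the unique ground state of that sector, and $U\phi\propto S^-U\psi_{n-1}$, with $S^\pm=\sum_i\sigma^\pm_i$.

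We have $S^+U\ket v=0$ and $[S^+,\sigma^z_i]=-2\sigma^+_i$. It follows that
\begin{equation}
\langle\phi|\sigma^z_i|v\rangle=C\,(-1)^i\,\langle\psi_{n-1}|\sigma^+_i|v\rangle ,
\end{equation}
with a real constant $C$ that depends on neither $i$ nor $v$. The last matrix element is nonnegative. For fixed $i$, all terms of the expansion (\ref{vb}) thus contribute to $\langle\phi|\sigma^z_i|\psi\rangle$ with the same sign. Each site lies on exactly one arc, so Eq.~(\ref{Yv}) gives
\begin{equation}
|\langle\phi|Y|\psi\rangle|\leq\frac12\sum_i\sum_vc_v\,|\langle\phi|\sigma^z_i|v\rangle|
=\frac12\sum_i|\langle\phi|\sigma^z_i|\psi\rangle|
=\frac12\sum_i|u_i-u_{i-1}|\leq\sum_bu_b .
\end{equation}
Together with Eq.~(\ref{sumrule}), this proves $\gamma_{N/2}\geq\eta$. For $N=2$ the gap and the curvature both equal $2J_1$, so the constant in this inequality cannot be increased.

\subsection{Energy Cost of Changing the Imbalance}\label{plateau}

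We now prove the first inequality in Eq.~(\ref{main}), for every $1\leq n\leq N-1$. Convexity of $E(n)$, without a quantitative lower bound, is known on general graphs \cite{wei}. We use two copies of the chain, in the spirit of Ginibre's method \cite{ginibre}.

Let $(\sigma,\sigma')$ be a pair of configurations with $2n$ down spins in total, and put $s_i=(\sigma_i+\sigma'_i)/2$. The sites with $s_i=0$ are called \emph{split}. Their number is even, and we list them as $i_1<\dots<i_{2k}$. The pair is specified by $s$ and the signs $\theta_p=(-1)^p\sigma_{i_p}$. An orthogonal basis of the two-copy space is
\begin{equation}
\ket{s;A}=\sum_\theta\Big(\prod_{p\in A}\theta_p\Big)\ket{s,\theta},\qquad A\subseteq\{1,\dots,2k\}.
\end{equation}

The operator $e_b\otimes1+1\otimes e_b$ is the sum of the following parts.
\begin{enumerate}
\item Its diagonal part is $1-s_bs_{b+1}\geq0$, plus $\theta_p\theta_{p+1}$ when $b=i_p$ and $b+1=i_{p+1}$. The latter term toggles the membership of $p$ and $p+1$ in $A$.
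\item If exactly one of the two sites is split, it exchanges $s_b$ and $s_{b+1}$. The list $\theta$, and hence $A$, is unchanged.
\item If $s_b=-s_{b+1}\neq0$, it splits both sites and inserts two equal signs into the list, summed over both values. Later labels shift by two, so the other signs are unchanged. The product of signs is multiplied by $(1+\theta_p\theta_{p+1})/2$.
\item If both sites are split and $\theta_p=\theta_{p+1}$, it deletes these two signs and sets $(s_b,s_{b+1})=\pm(1,-1)$, summed over both choices. For each choice this gives twice a basis vector when $A$ contains both or neither of $p$ and $p+1$, and zero otherwise.
\end{enumerate}
All the coefficients are nonnegative. With $K=e^{-tH_\infty}$, the operator $K\otimes K$ therefore has nonnegative matrix elements in the basis $\ket{s;A}$.

Choose $s$ with exactly two split sites and with $n-1$ entries equal to $-1$. Up to overall signs,
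\begin{align}
\ket{s;\{1\}}+\ket{s;\{2\}}&=2\big(\ket\xi\ket\zeta-\ket\zeta\ket\xi\big),\\
\ket{s;\{1\}}-\ket{s;\{2\}}&=2\big(\ket{\xi_+}\ket{\xi_-}-\ket{\xi_-}\ket{\xi_+}\big),
\end{align}
where the configurations $\xi$ and $\zeta$ have $n$ down spins and $\xi_\pm$ have $n\pm1$. The expectation value of $K\otimes K$ in the first vector exceeds that in the second by $4\langle s;\{1\}|K\otimes K|s;\{2\}\rangle\geq0$. Thus
\begin{equation}
K_{\xi\xi}K_{\zeta\zeta}-K_{\xi\zeta}^2\geq K_{\xi_+\xi_+}K_{\xi_-\xi_-}.
\end{equation}

We now let $t\to\infty$. On the left the term with both copies in the ground state cancels, leaving $O(e^{-t[2E(n)+\gamma_n]})$. The right-hand side is at least $\psi_{n+1}(\xi_+)^2\psi_{n-1}(\xi_-)^2\,e^{-t[E(n+1)+E(n-1)]}$, with a positive prefactor. Comparing the exponents completes the proof of Theorem~\ref{thmgap}.

\section{Dynamical Preparation of the Antiferromagnetic State}\label{dyn}

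We couple the two internal states by a spatially uniform field with Rabi frequency $2\Omega$ and detuning $2\mu$. In the rotating frame,
\begin{equation}\label{drive}
H(\kappa,\Omega)=H_\kappa-\Omega\sum_i\sigma^x_i-\mu\sum_i\sigma^z_i .
\end{equation}
In the frame of Eq.~(\ref{afm}) this uniform coupling is a staggered field. Lowering such a field is the preparation strategy of Ref.~\cite{sorensen}.

The detuning is held fixed and selects the final populations. To obtain $n$ atoms of species $\dn$, we choose any $\mu$ with
\begin{equation}\label{window}
E(n)-E(n+1)+\frac{\gamma_*}4\leq2\mu\leq E(n-1)-E(n)-\frac{\gamma_*}4 .
\end{equation}
By Theorem~\ref{thmgap}, the allowed values of $2\mu$ form an interval of length at least $\gamma_*/2$. Spin reversal gives explicit choices in the two most nearly balanced cases: $\mu=0$ for $N=2n$, and $\mu=\gamma_*/4$ for $N=2n+1$. For other imbalances the detuning has to be calibrated.

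We define
\begin{equation}
\Omega_0=\frac1N\sum_bJ_b,\qquad\Omega_*=\frac{\gamma_*}{8(N+1)} .
\end{equation}
Since $\gamma_*\leq\eta\leq2J_1\leq2N\Omega_0$, we have $\Omega_*\leq\Omega_0$. The initial state is the ground state of $H(1,\Omega_0)$. This is the FM product state with all spins along $(\Omega_0,0,\mu)$, which a single global pulse produces from the polarized gas. The protocol then has two stages, each of duration $T$:
\begin{enumerate}
\item With $\Omega=\Omega_0$, decrease $1/\kappa$ linearly from $1$ to $0$.
\item With $\kappa=\infty$, decrease $\Omega$ from $\Omega_0$ to $0$ so that $(\Omega+\Omega_*)^{-1/2}$ is linear in time.
\end{enumerate}

\begin{theorem}\label{thmprep}
Assume the hypotheses of Theorem~\ref{thmgap} and Eq.~(\ref{window}). If $0<\epsilon<1$ and $T\geq420N^3/(\gamma_*\epsilon)$, the final state $\chi$ satisfies
\begin{equation}
|\langle\psi_n|\chi\rangle|^2\geq1-\epsilon^2 .
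\end{equation}
In the harmonic trap it suffices to take a total time
\begin{equation}\label{time}
2T=\frac{560\,g\,N^{7/2}}{\epsilon}\times\begin{cases}n,&n<N/2,\\1,&n=N/2.\end{cases}
\end{equation}
\end{theorem}

The proof uses two results from the literature. The first is Theorem~1 of Ref.~\cite{bglw}, which we state after relabeling the axes. Consider
\[
-\sum_{i<j}\big(J^x_{ij}\sigma^x_i\sigma^x_j+J^y_{ij}\sigma^y_i\sigma^y_j+J^z_{ij}\sigma^z_i\sigma^z_j\big)-\sum_i\big(\Omega\,\sigma^x_i+\mu\,\sigma^z_i\big),
\]
with $J^x_{ij}\geq\max(|J^y_{ij}|,|J^z_{ij}|)$, $\Omega\geq0$ and real $\mu$. Its two lowest eigenvalues differ by at least $2\Omega$. By Eq.~(\ref{xxz}) this applies to Eq.~(\ref{drive}) for all $\kappa\geq1$.

The second is the adiabatic theorem in the form of Ref.~\cite{jrs}, Theorem~3. Let $H(\tau)$, $0\leq\tau\leq1$, be twice continuously differentiable, with a nondegenerate ground state and gap $\Gamma(\tau)$. If the path is traversed in time $T$, the projector onto the evolved ground state differs in norm from the final ground state projector by at most
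\begin{equation}\label{jrs}
\frac1T\left[\frac{\|H'(0)\|}{\Gamma(0)^2}+\frac{\|H'(1)\|}{\Gamma(1)^2}+\int_0^1\Big(\frac{\|H''\|}{\Gamma^2}+\frac{7\|H'\|^2}{\Gamma^3}\Big)d\tau\right].
\end{equation}

In the first stage we use the form (\ref{xxz}), for which $\|H'\|\leq N\Omega_0$ and $H''=0$. Since $\Gamma\geq2\Omega_0$, the error is at most
\begin{equation}\label{err1}
\frac{N/2+7N^2/8}{\Omega_0T}\leq\frac{2N^2}{\Omega_*T}.
\end{equation}

In the second stage the field-induced gap closes, and Theorem~\ref{thmgap} takes over. At $\Omega=0$, the lowest energy with $n'$ down spins is $E(n')+2\mu n'-\mu N$. This is convex in $n'$ by Section~\ref{plateau}. By Eq.~(\ref{window}), every other sector lies at least $\gamma_*/4$ above sector $n$, while the gap within sector $n$ is at least $\gamma_*$. So $\psi_n$ is the ground state in the full Hilbert space, with a gap of at least $\gamma_*/4$.

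Weyl's inequality now gives $\Gamma\geq\gamma_*/4-2N\Omega$. Adding $N$ times the bound $\Gamma\geq2\Omega$, we obtain $\Gamma\geq\gamma_*/[4(N+1)]=2\Omega_*$. The average of the last two bounds is
\begin{equation}
\Gamma\geq z\equiv\Omega+\Omega_* ,
\end{equation}
and this holds throughout the stage.

Let $q$ be the slope of $z^{-1/2}$ as a function of $\tau$, so that $0<q\leq\Omega_*^{-1/2}$. Then $\|H'\|=2Nqz^{3/2}$ and $\|H''\|=6Nq^2z^2$. Each endpoint term in Eq.~(\ref{jrs}) is at most $2N/\Omega_*$, and the integrand is at most $(6N+28N^2)/\Omega_*$. For $N\geq2$ the error is therefore at most
\begin{equation}\label{err2}
\frac{10N+28N^2}{\Omega_*T}\leq\frac{33N^2}{\Omega_*T}.
\end{equation}

The errors (\ref{err1}) and (\ref{err2}) add by the triangle inequality. Their sum is
\[
\frac{35N^2}{\Omega_*T}=\frac{280N^2(N+1)}{\gamma_*T}\leq\frac{420N^3}{\gamma_*T}\leq\epsilon .
\]
The norm distance between the two final projectors is $(1-|\langle\psi_n|\chi\rangle|^2)^{1/2}$, which gives the fidelity bound. Inserting $\eta=3/(2g\sqrt N)$ gives Eq.~(\ref{time}) and proves Theorem~\ref{thmprep}.

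For the other traps considered in Section~\ref{model}, Eq.~(\ref{general}) again gives a polynomial time. Nor is infinite intraspecies repulsion essential. If the ramp of $\kappa$ is stopped at a finite value $\kappa_f$, the Hamiltonian changes by at most $N\Omega_0/\kappa_f$ in norm, apart from a constant. By Duhamel's formula the final state changes by at most $2TN\Omega_0/\kappa_f$, up to a phase. A value of $\kappa_f$ polynomial in $N$ and $1/\epsilon$ is thus enough.

\section{Conclusions}\label{conc}

We have shown that the passage from FM to AFM order, found in Ref.~\cite{bfz} for four and five atoms, can be carried out for any number of atoms and any imbalance. It reaches the zero-field AFM ground state with a guaranteed fidelity in polynomial time. The trap itself protects this state: convexity of the potential makes the exchange profile concave, and the curvature of the profile bounds the gap. Since Eq.~(\ref{afm}) also describes strongly repulsive spin-$1/2$ fermions \cite{deuretz}, Theorem~\ref{thmgap} applies to them as well.

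Three limitations should be noted. First, we have worked within the effective spin chain and have not estimated corrections of higher order in $1/g$. By Eq.~(\ref{amax}), its couplings lie well below the trap frequency when $g\gg N^{3/2}$. Second, we do not claim that the powers of $N$ are optimal, and for five atoms our guaranteed time is far longer than the ramp used in Ref.~\cite{bfz}. Third, our protocol needs the Rabi coupling while $\kappa$ is varied. Whether the undriven ramp at fixed populations also succeeds in polynomial time remains open. An extension of Theorem~\ref{thmgap} to finite $\kappa$ would be the natural next step.

\end{document}
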